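\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\N}{\mathcal{N}}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\sgn}{sgn}

\title{Local clustering of relic neutrinos:\\ Why linear response works and where perturbation theory ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Linear response predicts the local density of relic neutrinos well, although the slowest neutrinos are not perturbative. Holm, Zentarra and Oldengott, who showed that kinetic field theory and the Vlasov equation agree up to second order, attributed this success to an accidental cancellation. We extend the equivalence to all orders and determine the accuracy of the common series. The cancellation is enforced by Liouville's theorem. We prove an explicit error bound for linear response in time-dependent potentials without symmetry, independent of the number of orbits that a neutrino completes. At small mass, linear response underestimates the overdensity by $y_e^4\ln(1/y_e)/(48\zeta(3))$, where $y_e$ is the escape momentum in units of the neutrino temperature. The second order supplies exactly this term, and it obeys a bound that excludes an overshoot by orders of magnitude for a growing Milky Way halo and masses below $0.1$~eV. The remaining error of order $m_\nu^4$ is not removed by summing the series: in spherical halos the sum departs from the true density where cold matter would shell-cross, whatever the neutrino mass.
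\end{abstract}

\section{Introduction}

The neutrinos that decoupled in the first second of cosmic history still fill the Universe, and at least two of their mass eigenstates are by now slow enough to respond to the gravity of the Milky Way. The resulting overdensity $\eta=n/\bar n-1$ enters the capture rate of experiments such as PTOLEMY~\cite{Betts}. It can be computed by integrating a large number of orbits. Analytical methods remain attractive because they are fast and show which properties of the Galaxy matter, but they are only useful if their error is understood.

The simplest of these methods is \textit{linear response}, the solution of the Vlasov equation at first order in the gravitational potential~\cite{Singh,RW}. Kinetic field theory (KFT)~\cite{KFT} offers another expansion in the potential. Its first order matches orbit integration at the percent level for neutrino masses up to about $0.1$~eV~\cite{HOZ}.

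Holm, Zentarra and Oldengott~\cite{HZO} showed that the two expansions coincide at first and second order, and conjectured that they do so at all orders. They also stressed that the expansion fails for slow neutrinos at any mass. Their numerical second-order density was too large by several orders of magnitude for $m_\nu\gtrsim10$~meV, unless slow neutrinos were removed by a momentum cut-off. The uncut first order remained the best approximation. They left open why, and suggested an accidental cancellation.

This raises three questions. (i) Does the equivalence hold at all orders? (ii) Why does linear response work, and how large is its error? (iii) What can be gained from higher orders, or from the whole series? The answer to the first is yes, by a short argument. Our main results concern the other two. For a fixed potential and small neutrino mass, where $\eta\propto m_\nu^2$, we find the following errors under assumptions stated below.
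\begin{center}
\begin{tabular}{ll}
\hline
Approximation & Error in $\eta$\\
\hline
First order with the momentum cut-off of~\cite{HZO} & $\propto m_\nu^3$\\
First order without cut-off & $\propto m_\nu^4\ln(1/m_\nu)$\\
Any finite order $N\ge2$ without cut-off & $O(m_\nu^4)$\\
Summed series, past the shell crossing of cold matter & $\propto m_\nu^4$\\
\hline
\end{tabular}
\end{center}
The error of linear response and the size of the second order are also bounded at every mass, with explicit constants.

In sec.~\ref{sec:art} we review earlier work, and in sec.~\ref{sec:formalism} we set up the problem. Sec.~\ref{sec:equiv} compares KFT and the Vlasov equation. Sec.~\ref{sec:linear} treats the error of linear response and sec.~\ref{sec:higher} the higher orders. We apply the results to the Milky Way in sec.~\ref{sec:MW} and conclude in sec.~\ref{sec:conclusions}. The longer derivations are in the appendices. All numbers are evaluations of closed expressions; no simulation is used.

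\section{State of the art}
\label{sec:art}

Like~\cite{HZO}, we use the $N$-one-body approximation. Neutrinos are non-relativistic test particles in a prescribed potential, and they start from a homogeneous relativistic Fermi--Dirac distribution. The word ``exact'' always refers to this problem.

\paragraph{Orbit integration.}
The density has been obtained from forward integration~\cite{RW,deSalas}, from back-tracking~\cite{Mertsch,Zimmer,Worku} and from constrained simulations~\cite{Elbers}. These calculations include bound orbits, one model at a time. We use the representation behind back-tracking as an analytical tool.

\paragraph{Linear response.}
Its validity has been assessed by comparison with simulations~\cite{RW}, by estimates of neutrino capture~\cite{AHB}, and by inspecting the perturbed distribution momentum by momentum~\cite{Chen,HZO}. Recent work gives accurate approximations to the linear solution itself~\cite{UW}. We are not aware of an earlier bound on its distance from the exact density.

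\paragraph{Higher orders and KFT.}
Higher-order solutions of the Vlasov equation for neutrinos were given in~\cite{Fuhrer}. For interacting particles, the path integral expansion has been related to the BBGKY hierarchy~\cite{Viermann}, and Daus and Kozlikin~\cite{Daus} identify its Dyson series with the iterative solution of that hierarchy. Sec.~\ref{sec:equiv1} applies the same idea to the generating functional of~\cite{HZO}, and we claim no novelty for the method.

\paragraph{Capture.}
That a slowly deepening well fills its bound orbits with the phase-space density of the slowest particles goes back to Gurevich~\cite{Gurevich}. We use this filled well as a comparison function. Upper limits from the maximal phase-space density are due to Tremaine and Gunn~\cite{TG}. Neutrino capture by growing halos was studied in~\cite{AHB,LZ}.

\paragraph{Shell crossing.}
For cold matter, perturbation theory is known to miss the effects of shell crossing even when summed~\cite{Valageas,Pietroni}. We show that relic neutrinos inherit this obstruction despite their velocity dispersion, and we determine its size.

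\section{The formalism}
\label{sec:formalism}

\subsection{Equations of motion and number density}

Let $s$ be super-conformal time, $\diff s=\diff t/a^2$, running from $s_i$ to the present value $s_0$, where $a=1$. We write $\psi=-a^2\varphi$ for the rescaled peculiar potential and multiply it by a coupling $\lambda$ that counts orders. Unless it is displayed, $\lambda=1$. The Vlasov equation is
\begin{equation}
\frac{\partial f}{\partial s}+\frac{\vec p}{m_\nu}\cdot\nabla f+\lambda m_\nu\nabla\psi\cdot\frac{\partial f}{\partial\vec p}=0 .
\label{eq:vlasov}
\end{equation}
We put the observer at the origin and use the look-back time $\tau=s_0-s\in[0,S]$. A neutrino that arrives with momentum $-m_\nu\vec v$ has followed the orbit
\begin{equation}
\vec X''=\lambda\nabla\psi(\vec X,\tau),\qquad \vec X(0)=0,\qquad \vec X'(0)=\vec v .
\label{eq:eom}
\end{equation}
Its initial momentum was $-m_\nu\vec u$, with $\vec u=\vec X'(S)$. Since $f$ is constant along orbits,
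\begin{equation}
1+\eta=\frac1{\N}\int\diff^3v\,F(u^2),\qquad F(u^2)\equiv f_0(u)=\frac1{e^{u/v_T}+1},\qquad \N=6\pi\zeta(3)v_T^3 .
\label{eq:exact}
\end{equation}
The mass enters only through $v_T=T_0/m_\nu$, where $T_0$ is the present neutrino temperature. The orbits do not depend on it.

With $y=v/v_T$ and $\sigma(y)=\cosh^{-2}(y/2)\le(1+y^2/4)^{-1}$, we have $|f_0'|\le1/(4v_T)$ and
\begin{equation}
-F'(v^2)=\frac{\sigma}{8v_Tv},\qquad
F''(v^2)=\frac{\sigma-y\sigma'}{16v_Tv^3}=\frac{\sigma\,[1+y\tanh(y/2)]}{16v_Tv^3}\le\frac1{8v_Tv^3}.
\label{eq:F}
\end{equation}
Thus $F$ is decreasing and convex. Since $\sigma$ and $\tanh(y/2)/y$ decrease, $F''$ is decreasing too.

\subsection{The gravitational environment}
\label{sec:env}

We regard the present potential as the sum of its increments,
\begin{equation}
\psi(\vec x,0)=\int\diff\mu(\tau)\,\chi_\tau(\vec x),\qquad
\chi_\tau=-\partial_\tau\psi\quad(\tau<S),\qquad\chi_S=\psi(\cdot,S).
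\end{equation}
Here $\diff\mu$ is $\diff\tau$ plus a unit weight at $\tau=S$, which accounts for the potential already present at the initial time. We assume that the $\chi_\tau$ vanish at infinity and are smooth in $\vec x$, with derivatives bounded uniformly in $\tau$. The cusp of a Navarro--Frenk--White (NFW) halo is dealt with in appendix~\ref{app:cusp}.

Let $g_\tau(r)$ be non-increasing functions with $|\nabla\chi_\tau(\vec x)|\le g_\tau(|\vec x|)$, and define
\begin{equation}
D(w)=2\int\diff\mu\int_{w\tau}^\infty\diff r\,g_\tau(r),\qquad V^2=D(0),\qquad v_e^2=2\psi(0,0).
\label{eq:V}
\end{equation}
Our basic assumption is that \textit{the velocity $V$ is finite}. No symmetry, monotonic growth or slow evolution is required. The function $g=\int\diff\mu\,g_\tau$ bounds the force at all times, and $2\int_0^\infty g\,\diff r=V^2$. The local escape velocity $v_e$ obeys $|v_e^2|\le V^2$. For the Milky Way halo of sec.~\ref{sec:MW}, $V\simeq1.2\,v_e$.

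The energy $E=X'^2/2-\psi$ changes at the rate $E'=\chi_\tau(\vec X)$. Integrating gives
\begin{equation}
\Delta\equiv u^2-v^2=2\int\diff\mu\,\big[\chi_\tau(\vec X(\tau))-\chi_\tau(0)\big]=W-v_e^2,\qquad
W=2\int\diff\mu\,\chi_\tau(\vec X(\tau)).
\label{eq:Delta}
\end{equation}
We denote by $\Delta_1$ and $W_0$ the same expressions on the free orbit $\vec X=\vec v\tau$. Because $|\chi_\tau(\vec x)-\chi_\tau(0)|\le\int_0^\infty g_\tau\,\diff r$ for every $\vec x$,
\begin{equation}
|\Delta|\le V^2,\qquad|\Delta_1|\le V^2 ,
\label{eq:Dbound}
\end{equation}
however complicated the orbit is.

\section{Comparison of KFT and the Vlasov equation at all orders}
\label{sec:equiv}

\subsection{Equivalence}
\label{sec:equiv1}

The one-particle generating functional of KFT is $Z=e^{i\hat S_I}\exp(i\int\diff s\,\vec J\cdot\vec x_K)|_{\vec K=0}$, with
\begin{align}
\vec x_K(s)&=\vec x^{(i)}+(s-s_i)\frac{\vec p^{\,(i)}}{m_\nu}+\int_{s_i}^s\diff s'\,(s-s')\vec K(s'),\\
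i\hat S_I&=\lambda\int\diff s\,\frac{\delta}{\delta\vec K(s)}\cdot\nabla\psi\Big(\frac{\delta}{i\delta\vec J(s)},s\Big).
\end{align}
Taking the $\vec K$ derivatives first gives eq.~(4.5) of~\cite{HZO}, with the ordering prescribed in its appendix~A.2. We take the $\vec J$ derivatives first. The $N$th order of an observable $\mathcal O(\vec x)$ is then
\begin{equation}
\mathcal O^{(N)}=\int_{s_i<s_1<\dots<s_N<s_0}\!\!\diff^Ns\,\prod_{j}\frac{\delta}{\delta K_{a_j}(s_j)}\Big[\mathcal O(\vec x_K(s_0))\prod_j\partial_{a_j}\psi(\vec x_K(s_j),s_j)\Big]_{\vec K=0},
\label{eq:ON}
\end{equation}
where ordering the times has cancelled $1/N!$.

The response $\delta\vec x_K(s)/\delta\vec K(s_j)$ vanishes for $s\le s_j$ and equals $s-s_j$ afterwards. The $j$th derivative therefore acts only on later factors, and on these it acts as a change of the velocity at time $s_j$. Define $\mathcal L(s)=m_\nu\nabla\psi\cdot\partial_{\vec p}$ and the free streaming operator $\mathcal T(t)$, which replaces $\vec x$ by $\vec x+t\vec p/m_\nu$. Taking the derivatives from the latest to the earliest gives
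\begin{equation}
\mathcal O^{(N)}=\int\diff^Ns\;\mathcal T(s_1-s_i)\mathcal L(s_1)\mathcal T(s_2-s_1)\cdots\mathcal L(s_N)\mathcal T(s_0-s_N)\,\mathcal O .
\end{equation}
We now average over an initial distribution $f_i$. The adjoints of $\mathcal T(t)$ and $\mathcal L$ are $\mathcal T(-t)$ and $-\mathcal L$. Hence $\int f_i\,\mathcal O^{(N)}=\int f^{(N)}(s_0)\,\mathcal O$, where
\begin{equation}
f^{(0)}(s)=\mathcal T(s_i-s)f_i,\qquad f^{(N)}(s)=-\int_{s_i}^s\diff s'\,\mathcal T(s'-s)\mathcal L(s')f^{(N-1)}(s').
\label{eq:recursion}
\end{equation}
This is the iterative solution of eq.~\eqref{eq:vlasov}. \textit{The two formalisms give the same density at every order, for any initial distribution.}

\subsection{Density expressions at arbitrary order}

Take $\mathcal O=\delta(\vec x)$ and $f_i=f_0$, and relabel the interactions by increasing look-back time. The $j$th derivative in eq.~\eqref{eq:ON} acts as $\tau_j\nabla_0+\sum_{k<j}(\tau_j-\tau_k)\nabla_k$, where $\nabla_0$ acts on $\mathcal O$ and $\nabla_k$ on the $k$th potential. Integration by parts in $\vec x^{(i)}$ replaces $\nabla_0$ by $-\sum_k\nabla_k$. We obtain $\eta^{(N)}=\N^{-1}\int\diff^3v\,f_0(v)\,\varepsilon^{(N)}(\vec v)$, with
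\begin{equation}
\varepsilon^{(N)}=(-1)^N\!\int_{0<\tau_1<\dots<\tau_N<S}\!\!\diff^N\tau\,\prod_{j=1}^N\Big[\sum_{k=1}^N\min(\tau_j,\tau_k)\,\nabla_j\!\cdot\!\nabla_k\Big]\prod_{j=1}^N\psi(\vec x_j,\tau_j)\Big|_{\vec x_j=\vec v\tau_j}.
\label{eq:kernel}
\end{equation}
For $N=1,2$ this reproduces eqs.~(5.2) and (5.3) of~\cite{HZO}.

Differentiating eq.~\eqref{eq:vlasov} at $\lambda=0$ also gives eq.~\eqref{eq:recursion}. For smooth initial distributions the series is therefore the Taylor series of the exact density. For small $\lambda$, $\partial\vec u/\partial\vec v$ is uniformly close to the identity, so $\vec u$ can serve as the integration variable in eq.~\eqref{eq:exact}. This identifies $\varepsilon^{(N)}$ with the Taylor coefficients of $\det(\partial\vec v/\partial\vec u)$. The $\eta^{(N)}$ are thus the Taylor coefficients of $\eta(\lambda)$ also for $f_0$, which has a kink at $\vec u=0$.

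A second form follows by expanding at fixed $\vec v$. Write $\vec X=\vec v\tau+\sum_j\lambda^j\vec X_j$ and $\Delta=\sum_j\lambda^j\Delta_j$. For any smooth, rapidly decreasing $\Theta$,
\begin{equation}
\int\diff^3v\,\Theta(v^2)\,\varepsilon^{(N)}=\sum_{k=1}^N\frac1{k!}\int\diff^3v\,\Theta^{(k)}(v^2)\sum_{j_1+\dots+j_k=N}\Delta_{j_1}\cdots\Delta_{j_k}.
\label{eq:dual}
\end{equation}
For $N\le2$ we may insert $\Theta=F(\cdot+\delta)$ and let $\delta\to0$. The limit is dominated, because $\Delta_1=O(v)$ at small $v$ and $\Delta_2$ is bounded. Hence
\begin{equation}
\N\eta^{(1)}=\int\diff^3v\,F'\Delta_1,\qquad\N\eta^{(2)}=\int\diff^3v\,\Big(F'\Delta_2+\tfrac12F''\Delta_1^2\Big).
\label{eq:eta12}
\end{equation}
Here and below, $F$ and its derivatives are taken at $v^2$ if no argument is shown. Neglecting $W_0$ in $\Delta_1=W_0-v_e^2$ gives the familiar free-streaming limit~\cite{RW,Chen},
\begin{equation}
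\eta_{\rm fs}=\frac{\ln2}{3\zeta(3)}\,y_e^2,\qquad y_e=\frac{m_\nu v_e}{T_0}.
\end{equation}

\section{The accuracy of linear response}
\label{sec:linear}

\subsection{The filled well}

In Gurevich's limit~\cite{Gurevich}, a well with escape velocity $bv_T$ has the distribution $F((v^2-b^2v_T^2)_+)$, where $x_+=\max(x,0)$. The part of its overdensity that is non-linear in the depth is
\begin{equation}
\mathcal C(b)=\frac1\N\int\diff^3v\,B_b,\qquad B_b=F\big((v^2-b^2v_T^2)_+\big)-F+b^2v_T^2F' .
\end{equation}
Integrating by parts and then substituting $y=b\sinh t$, we find
\begin{align}
\mathcal C(b)&=\frac1{18\zeta(3)}\int_0^\infty\diff y\,\sigma(y)\Big[(y^2+b^2)^{3/2}-y^3-\tfrac32b^2y\Big]\nonumber\\
&=\frac{b^4}{48\zeta(3)}\int_0^\infty\diff t\,\sigma(b\sinh t)\Big(1+\tfrac43e^{-2t}+\tfrac13e^{-4t}\Big).
\end{align}
The last integral is the average of $t+\frac34-\frac23e^{-2t}-\frac1{12}e^{-4t}$ over the probability density $-\sigma'(y)$, whose mean is $2$. The averaged function lies between $\ln(2y/b)+\frac34$ and $\arsinh(y/b)+\frac34$. Jensen's inequality then gives
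\begin{equation}
\ln\frac1b+c_0\;\le\;\frac{48\zeta(3)}{b^4}\,\mathcal C(b)\;\le\;\arsinh\frac2b+\frac34 ,
\label{eq:C}
\end{equation}
and the gap in the first inequality tends to zero as $b\to0$. The constant is
\begin{equation}
c_0=\frac34-\int_0^\infty\diff y\,\sigma'\ln(2y)=\frac34-\gamma_E-\frac{\ln2}3-12\zeta'(-1)\simeq1.927 ,
\end{equation}
as follows by differentiating $-\int y^p\sigma'\,\diff y=4\Gamma(p+1)(1-2^{2-p})\zeta(p-1)$ at $p=0$.

\subsection{A non-perturbative error bound}

\paragraph{Result 1.}
\textit{For every potential with finite $V$ and every neutrino mass,}
\begin{equation}
-6\,\mathcal E\;\le\;\eta-\eta^{(1)}\;\le\;\Big(\arsinh\frac2{y_V}+\frac{27}4\Big)\mathcal E,\qquad
\mathcal E=\frac{y_V^4}{48\zeta(3)},\qquad y_V=\frac{m_\nu V}{T_0}.
\label{eq:result1}
\end{equation}
Neither the age nor the size of the halo appears, and so neither does the number of orbits. In the derivation we use $\N\mathcal E=\pi V^4/(8v_T)$.

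\paragraph{Fast neutrinos.}
Let $v>V$, $w=\sqrt{v^2-V^2}$ and $\xi=\vec X\cdot\vec v/v$. As long as $\xi'>0$ we have $\xi''\ge-g(\xi)$, and therefore
\begin{equation}
\xi'^2\ge v^2-2\int_0^\xi\diff r\,g(r)\ge w^2 .
\end{equation}
Thus $\xi'$ never vanishes, and $\xi\ge w\tau$. The change in velocity obeys
\begin{equation}
|\vec X'-\vec v|\le\int_0^\infty\frac{g(\xi)\,\diff\xi}{\big(v^2-2\int_0^\xi g\big)^{1/2}}=v-w .
\end{equation}
The segment from $\vec v\tau$ to $\vec X(\tau)$ has length at most $(v-w)\tau$, and its projection on the direction of $\vec v$ is everywhere at least $w\tau$. Eq.~\eqref{eq:Delta} now gives
\begin{equation}
|W|\le D(w),\qquad|\Delta-\Delta_1|\le2(v-w)\int\diff\mu\,\tau g_\tau(w\tau)=(v-w)\,|D'(w)| .
\label{eq:deflect}
\end{equation}
Using $v\,\diff v=w\,\diff w$, $w(v-w)\le V^2/2$ and $\int_0^\infty|D'|\,\diff w=V^2$, we find
\begin{equation}
\int_{v>V}\diff^3v\,|F'|\,|\Delta-\Delta_1|\le\frac\pi{2v_T}\int_0^\infty\diff w\,w(v-w)|D'(w)|\le2\N\mathcal E .
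\label{eq:fast}
\end{equation}

\paragraph{Slow neutrinos.}
For $v<V$ we use nothing about the orbit except eq.~\eqref{eq:Dbound}, together with
\begin{equation}
\int_{v<V}\diff^3v\,2V^2|F'|\le\frac{\pi V^4}{2v_T}=4\N\mathcal E .
\label{eq:slow}
\end{equation}

\paragraph{The two bounds.}
By eqs.~\eqref{eq:exact} and \eqref{eq:eta12}, $\N(\eta-\eta^{(1)})$ is the integral of
\begin{equation}
I=F(v^2+\Delta)-F-F'\Delta_1 .
\end{equation}
Convexity gives $I\ge F'(\Delta-\Delta_1)$, so eqs.~\eqref{eq:fast} and \eqref{eq:slow} yield the lower bound. For the upper bound and $v>V$, the monotonicity of $F''$ gives
\begin{equation}
I-F'(\Delta-\Delta_1)=\Delta^2\!\int_0^1\diff t\,(1-t)F''(v^2+t\Delta)\le V^4\!\int_0^1\diff t\,(1-t)F''(v^2-tV^2)=B_{y_V}.
\end{equation}
For $v<V$, the inequality $F(u^2)\le F(0)$ gives $I\le B_{y_V}+2V^2|F'|$. Hence $\eta-\eta^{(1)}\le\mathcal C(y_V)+6\mathcal E$, and eq.~\eqref{eq:C} completes the derivation.

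\subsection{The leading error}

Now let the observer sit in a potential well, $v_e^2>0$, and assume $\int_V^\infty D(w)\,\diff w/w<\infty$. This holds whenever $g_\tau(r)$ falls off as a power steeper than $1/r$, uniformly in $\tau$. We write $w_e^2=(v^2-v_e^2)_+$.

\paragraph{Result 2.}
\textit{As $m_\nu\to0$ at fixed potential,}
\begin{equation}
\eta-\eta^{(1)}=\frac{y_e^4}{48\zeta(3)}\Big[\ln\frac1{y_e}+c_0+c_1+o(1)\Big],\qquad
c_1=-\frac2{\pi v_e^4}\int\diff^3v\,\Big(u-w_e-\frac{W_0}{2v}\Big).
\label{eq:result2}
\end{equation}
\textit{The integral converges absolutely and does not depend on the mass.}

\medskip
To see this, we subtract the filled well:
\begin{equation}
\N\big[\eta-\eta^{(1)}-\mathcal C(y_e)\big]=\int\diff^3v\,\mathcal R,\qquad\mathcal R=F(u^2)-F(w_e^2)-F'W_0 .
\end{equation}
For $v<2V$ we have $v_T|\mathcal R|\le|u-w_e|/4+V^2/(8v)$, with $u$ bounded by eq.~\eqref{eq:Dbound}. For $v>2V$ we have $u^2-w_e^2=W$, and both $u^2$ and $w_e^2$ lie within $V^2$ of $v^2$. The mean value theorem and eqs.~\eqref{eq:F} and \eqref{eq:deflect} then give
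\begin{equation}
v_T|\mathcal R|\le\frac{V^2D(w)}{8w^3}+\frac{(v-w)|D'(w)|}{8v}.
\end{equation}
These majorants are integrable and independent of $v_T$. At fixed $\vec v$, $v_T\mathcal R$ tends to $-\frac14[u-w_e-W_0/(2v)]$. Dominated convergence and the small-$b$ limit of eq.~\eqref{eq:C} give eq.~\eqref{eq:result2}.

\subsection{Discussion}

Linear response always underestimates the density of sufficiently light neutrinos, and the leading deficit depends only on the local escape velocity. The shape and history of the halo first enter through $c_1$. The coefficient of the logarithm in eq.~\eqref{eq:result1} cannot be lowered, since $V/v_e\to1$ as the observer approaches the centre of a growing NFW halo (appendix~\ref{app:cusp}).

The physical reason for the small error is that no force can change a constant phase-space density. Non-perturbative neutrinos occupy a fraction of order $y_V^3$ of the thermal velocity volume. Across this region $f_0$ varies only by an amount of order $y_V$. Getting their orbits completely wrong therefore costs $y_V^4$.

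In the filled well, for example, bound orbits contribute $y_e^3/(9\zeta(3))$ to $\eta$. Since $\mathcal C$ has no cubic term, the unbound neutrinos fall short of linear response by the same leading amount. A cancellation does occur, as suspected in~\cite{HZO}, but it is not accidental.

This also explains why a momentum cut-off makes the first order worse. The region $\Omega$ in which $\varepsilon^{(1)}(\vec v)$ exceeds a positive threshold is independent of the mass. If it is bounded and non-empty, dropping it lowers $\eta^{(1)}$ at small mass by $(2\N)^{-1}\int_\Omega\diff^3v\,\varepsilon^{(1)}\propto m_\nu^3$. This is parametrically larger than the error~\eqref{eq:result2}.

\section{The local density beyond linear order}
\label{sec:higher}

\subsection{Second and higher orders}

Define the velocity $v_*=V^2/[2g(0)S]$, which is roughly the size of the well divided by its age.

\paragraph{Result 3.}
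\textit{For every potential with finite $V$ and every neutrino mass,}
\begin{equation}
-2\,\mathcal E\;\le\;\eta^{(2)}\;\le\;\Big[\frac12\ln\Big(1+\frac{4v_T^2}{v_*^2}\Big)+\frac72\Big]\mathcal E .
\label{eq:result3}
\end{equation}
\textit{Suppose also that $v_e^2>0$ and that $|\nabla^k\chi_\tau|\le C_k(L+|\vec x|)^{-\alpha-k}$ for all $k\ge0$, with some $L>0$ and $0<\alpha<1$. Then, as $m_\nu\to0$,}
\begin{equation}
\eta^{(2)}=\frac{y_e^4}{48\zeta(3)}\ln\frac1{y_e}+O(m_\nu^4),\qquad\eta^{(N)}=O(m_\nu^4)\quad(N\ge3).
\label{eq:result3b}
\end{equation}

To obtain eq.~\eqref{eq:result3}, note that $|\vec X_1'|\le\int\diff\tau\,g(v\tau)\le V^2/(2v)$. Therefore
\begin{equation}
|\Delta_2|=2\Big|\int\diff\mu\,\nabla\chi_\tau(\vec v\tau)\cdot\vec X_1\Big|\le\frac{V^2}{2v}|D'(v)|,\qquad\int\diff^3v\,|F'\Delta_2|\le2\N\mathcal E .
\end{equation}
Next, $|\Delta_1|\le2g(0)Sv$, so that $|\Delta_1|\le V^2\min(1,v/v_*)$. With $y_*=v_*/v_T$,
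\begin{equation}
0\le\frac1{\N\mathcal E}\int\diff^3v\,\tfrac12F''\Delta_1^2\le\int_0^\infty\diff y\,\Big(\frac\sigma y-\sigma'\Big)\min\Big(1,\frac{y^2}{y_*^2}\Big)\le\frac32+\int_{y_*}^\infty\frac{\diff y}{y(1+y^2/4)} .
\end{equation}
The last integral equals $\frac12\ln(1+4/y_*^2)$, and eq.~\eqref{eq:eta12} gives the bound.

Eq.~\eqref{eq:result3b} is derived in appendix~\ref{app:higher}. Together with Result~2, it shows that \textit{the uncut second order removes the leading error of linear response}, and that every truncation at $N\ge2$ is accurate to $O(m_\nu^4)$. The implied constants depend on $N$ and on the potential, so this does not guarantee an improvement at a given mass.

Under the same assumptions, the appendix gives the sum rule
\begin{equation}
\int\diff^3v\,\varepsilon^{(N)}(\vec v)=0\qquad(N\ge2),
\label{eq:sumrule}
\end{equation}
understood with a smooth cut-off at large $v$ that is sent to infinity. The kernels may be very large at low momenta, but this part integrates to zero against the constant $f_0(0)$.

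\subsection{Summing the series}
\label{sec:sum}

One might hope to recover the $m_\nu^4$ term by summing all orders. This already fails for spherical halos. Let the force be $\nabla\psi=-\omega^2(\rho,\tau)(\vec x-\vec c)$, where $\rho=|\vec x-\vec c|$ is the distance from the centre. We take $\omega^2$, which is proportional to the mean enclosed density, to be positive and non-increasing in $\rho$. We also assume that the force is holomorphic and bounded in a strip $|\mathrm{Im}\,\vec x|<d$, uniformly in $\tau$. Plummer halos and NFW halos softened by $\rho^2\to\rho^2+\rho_c^2$ are examples.

Let $\eta_{\rm PT}(\lambda)$ be the analytic continuation of $\sum_N\lambda^N\eta^{(N)}$ along the positive axis. It equals the sum wherever the series converges. Let $\lambda_c>0$ be the coupling at which initially cold matter begins to arrive at the observer in more than one stream (appendix~\ref{app:sum} gives the precise definition). It does not depend on $m_\nu$.

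\paragraph{Result 4.}
\textit{The series has a positive radius of convergence, and $\eta_{\rm PT}=\eta$ for $0\le\lambda\le\lambda_c$. Beyond this point they differ:}
\begin{itemize}
\item[(a)] \textit{At the centre of the halo, $\eta_{\rm PT}$ exists for all $\lambda>0$, and $\eta_{\rm PT}>\eta$ for all $\lambda>\lambda_c$.}
\item[(b)] \textit{At any other position with finite $\lambda_c$, $\eta_{\rm PT}$ extends past $\lambda_c$, and $\eta_{\rm PT}<\eta$ on an open set of couplings accumulating at $\lambda_c$.}
\end{itemize}
\textit{Both statements hold for every neutrino mass. As $m_\nu\to0$, the difference divided by $m_\nu^4$ has a finite, non-zero limit.}

\medskip
The derivation is in appendix~\ref{app:sum}. The mechanism is easiest to see at the centre, where all orbits are radial and $\vec u=h(v,\lambda)\,\vec v/v$. The true density involves $f_0(|h|)$. Perturbation theory is built at small $\lambda$, where $h>0$, and so it continues $f_0(h)$. Once some orbits have reversed direction, it assigns them occupation numbers above $1/2$, and
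\begin{equation}
\eta_{\rm PT}-\eta=\frac{4\pi}\N\int_{h<0}\diff v\,v^2\tanh\frac{|h|}{2v_T}.
\label{eq:centre}
\end{equation}
The obstruction thus comes from the kink of the relativistic Fermi--Dirac distribution at zero momentum, which is carried along by the cold flow.

Away from the centre, $\lambda_c<1$ as soon as a particle now at rest at the observer has passed through an earlier turning point. At the position of the Sun, where orbital times are far below the age of the halo, this is the case.

\section{Application to the Milky Way}
\label{sec:MW}

\subsection{Calculation}

We take an untruncated NFW halo with the present-day parameters of~\cite{HZO,Mertsch}. Its scale radius is $R_s=19.9$~kpc, its central depth is $\phi_0=2.27\times10^5\,\mathrm{km^2\,s^{-2}}$, and the observer is at $r_0=8.2$~kpc. We start at $z_i=4$ and use $T_0=1.68\times10^{-4}$~eV and a flat cosmology with $H_0=67.4\,\mathrm{km\,s^{-1}Mpc^{-1}}$ and $\Omega_m=0.315$.

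For \textit{any} history in which the amplitude of $\psi$ grows and the comoving scale radius does not, appendix~\ref{app:cusp} gives
\begin{equation}
v_e\simeq617\ \mathrm{km\,s^{-1}},\qquad V\simeq740\ \mathrm{km\,s^{-1}},\qquad v_*\ge0.73\ \mathrm{km\,s^{-1}}.
\end{equation}
Results~1 and 3 then yield the following values.
\begin{center}
\begin{tabular}{lcccc}
\hline
$m_\nu$ [meV] & 10 & 25 & 50 & 100\\
\hline
$\eta_{\rm fs}$ & $2.9\times10^{-3}$ & $0.018$ & $0.072$ & $0.29$\\
Bound on $|\eta-\eta^{(1)}|$ & $8.2\times10^{-5}$ & $0.0029$ & $0.043$ & $0.64$\\
Bound on $|\eta^{(2)}|$ & $1.1\times10^{-4}$ & $0.0039$ & $0.058$ & $0.87$\\
\hline
\end{tabular}
\end{center}

These bounds allow for the worst potential with the given $V$ and $v_*$, and they tighten once the history is specified. For a halo whose profile is constant in physical coordinates, appendix~\ref{app:enclosure} shows that at $m_\nu=50$~meV
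\begin{equation}
0.067\le\eta\le0.079,\qquad|\eta-\eta^{(1)}|<0.01 .
\label{eq:enclosure}
\end{equation}
In this model, linear response gives the local density to better than one percent, with all bound orbits accounted for.

\subsection{Discussion}

The last row of the table leaves no room for a second-order term that exceeds the overdensity by orders of magnitude between 10 and 100~meV. At larger masses the bound does allow a substantial overshoot. The halo history in~\cite{HZO} is set by a fitted concentration, for which we have not evaluated $V$ separately. However, the history matters only through $V$ and a logarithm, and raising the bound a hundredfold would require $V$ to be about three times larger.

We agree with the second-order formula of~\cite{HZO} and have not examined its numerical implementation. We can therefore only suggest a cause for the reported excess. Any error that violates the sum rule~\eqref{eq:sumrule} leaves a spurious term of order $m_\nu^3$, weighted by the large low-momentum values of the kernel. The sum rule provides a direct test of such a calculation.

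\section{Conclusions}
\label{sec:conclusions}

Perturbative KFT and the Vlasov equation give the same relic neutrino density at all orders, with the kernel~\eqref{eq:kernel}. Although this expansion fails for slow neutrinos, their density is protected by Liouville's theorem. The error of linear response obeys the explicit bound~\eqref{eq:result1}, and its leading term is $y_e^4\ln(1/y_e)/(48\zeta(3))$ whatever the shape of the halo. The second order reproduces this term if no momentum cut-off is applied. At order $m_\nu^4$ the density becomes sensitive to the shell crossing of the slowest neutrinos, which even the summed series misses.

These statements concern non-relativistic test particles that are initially homogeneous. The small-mass expansions describe real neutrinos only while they remain non-relativistic during clustering. The general bound becomes weak when $m_\nu V\gtrsim T_0$, and distant or moving structures can make $V$ much larger than the escape velocity. Orbit integration remains necessary in those cases, and for a precise value of $c_1$.

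\appendix

\section{Higher-order derivation}
\label{app:higher}

We use the decay assumption of Result~3, which $\psi$ inherits from $\chi_\tau$. Constants $C$ may depend on the potential and on the order, but not on $v$ or $v_T$.

\paragraph{Large velocities.}
We claim that $|\vec X_j|\le C\tau/v$ for $v\ge V$ and all $j\ge1$. By eq.~\eqref{eq:eom}, $\vec X_j''$ is a finite sum of terms $\nabla^{k+1}\psi(\vec v\tau,\tau)$ contracted with $k\ge0$ displacements of lower order. By induction, each term is bounded by
\begin{equation}
C(L+v\tau)^{-1-\alpha-k}(\tau/v)^k\le Cv^{-2k}(L+v\tau)^{-1-\alpha}.
\end{equation}
One integration gives $|\vec X_j'|\le C/v$, and a second proves the claim.

For $j\ge2$, eq.~\eqref{eq:Delta} expresses $\Delta_j$ through $\nabla^k\chi_\tau(\vec v\tau)$ contracted with $k\ge1$ displacements. Since $\int\diff\mu\,(L+v\tau)^{-\alpha}\le Cv^{-\alpha}$, we find for $v\ge V$
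\begin{equation}
|\Delta_1+v_e^2|\le Cv^{-\alpha},\qquad|\Delta_j|\le Cv^{-2-\alpha}\quad(j\ge2).
\label{eq:Dj}
\end{equation}

\paragraph{Sum rule.}
Let $\Pi(x)$ be smooth, equal to one for $x\le1$ and zero for $x\ge2$. Insert $\Theta=\Pi(v/v_{\max})$ in eq.~\eqref{eq:dual}. Its $k$th derivative with respect to $v^2$ is $O(v_{\max}^{-2k})$, on a shell of volume $O(v_{\max}^3)$. For $N\ge2$, the term $k=1$ is $O(v_{\max}^{-1-\alpha})$ and the others are $O(v_{\max}^{-1})$. This proves eq.~\eqref{eq:sumrule}.

\paragraph{Small masses.}
Split $f_0=\Pi(v/V)(f_0-\frac12)+\Theta(v^2)$. The first part is $O(1/v_T)$ on a fixed ball, so it contributes $O(1/v_T)$ to $\N\eta^{(N)}$. The second part is smooth and is constant for $v\le V$. From $|\partial_v^k(f_0-\frac12)|\le Cv^{1-k}/v_T$, valid for all $k\ge0$, we obtain
\begin{equation}
|\Theta^{(k)}(v^2)|\le\frac{C}{v_T\,v^{2k-1}}\qquad(k\ge1).
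\end{equation}
Now apply eqs.~\eqref{eq:dual} and \eqref{eq:Dj} with $N\ge2$. Every term with $k\ge3$, and every term containing some $\Delta_j$ with $j\ge2$, is bounded by $Cv^{-3-\alpha}/v_T$. Each of these contributes $O(1/v_T)$.

The only other term is $\frac12\Theta''\Delta_1^2$, which occurs for $N=2$. Up to $O(1/v_T)$, its integral is
\begin{equation}
\frac{v_e^4}2\int_{v>2V}\diff^3v\,F''=\frac{\pi v_e^4}{8v_T}\int_{2y_V}^\infty\diff y\,\Big(\frac\sigma y-\sigma'\Big)=\frac{\pi v_e^4}{8v_T}\Big[\ln\frac1{y_e}+O(1)\Big].
\end{equation}
Division by $\N$ gives eq.~\eqref{eq:result3b}.

\section{Analytic continuation in the coupling}
\label{app:sum}

Under the assumptions of sec.~\ref{sec:sum}, $\vec u$ is analytic in $(\vec v,\lambda)$, and $\vec u-\vec v$ is bounded for bounded $\lambda$. Near any real $\lambda_0$, Gronwall's inequality keeps the orbits for complex $\lambda$ inside the strip and gives $|\vec u(\vec v,\lambda)-\vec u(\vec v,\lambda_0)|\le C|\lambda-\lambda_0|$, uniformly in real $\vec v$. The function $f_0$ is holomorphic near the real axis and decays exponentially. Hence any region of velocities in which $u(\vec v,\lambda_0)$ is bounded away from zero contributes a term to $\eta$ that is analytic at $\lambda_0$.

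For an orbit on a line through the centre, let $r$ be the signed distance from the centre. In a fixed unit of time, define a continuous angle by $(r',r)\propto(\cos\vartheta,\sin\vartheta)$. It obeys
\begin{equation}
\vartheta'=\cos^2\vartheta+\lambda\,\omega^2(|r|,\tau)\sin^2\vartheta .
\label{eq:angle}
\end{equation}

\subsection{Observer at the centre}

The function $(4\pi/\N)\int_0^\infty\diff v\,v^2f_0(h)-1$ is analytic at every real $\lambda$, because $f_0(h)$ is analytic also at $h=0$. For small $|\lambda|$ we have $h>0$ for all $v>0$, and the function equals $\eta$. It is therefore $\eta_{\rm PT}$. Eq.~\eqref{eq:centre} follows from $f_0(-u)-f_0(u)=\tanh(u/2v_T)$.

Let $\vartheta_0$ solve eq.~\eqref{eq:angle} with $\omega^2(0,\tau)$ and $\vartheta_0(0)=0$. The value $\vartheta_0(S)$ increases strictly with $\lambda$, from below $\pi/2$ to infinity. We define $\lambda_c$ by $\vartheta_0(S)=\pi/2$. At this coupling, particles released from rest near the centre reach it today.

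For $0\le\lambda\le\lambda_c$, the monotonicity of $\omega^2$ gives $\vartheta(S)\le\vartheta_0(S)\le\pi/2$, and so $h\ge0$. For $\lambda>\lambda_c$, $\vartheta(S)$ exceeds $\pi/2$ as $v\to0$ and is below $\pi/2$ for large $v$. By continuity, $h<0$ on some interval. The set where $h<0$ is bounded and independent of the mass, so eq.~\eqref{eq:centre} is positive and asymptotically proportional to $v_T^{-4}$.

\subsection{Observer away from the centre}

Let $v_1$ be the component of $\vec v$ pointing away from the centre, and let $q=v^2-v_1^2$, so that $\diff^3v=\pi\,\diff v_1\,\diff q$. By axial symmetry, $U=u^2$ is analytic in $(v_1,q,\lambda)$, including at $q=0$. There $U=h^2$, where $h(v_1,\lambda)=r'(S)$. The zeros of $h$ are the cold streams at the observer.

\paragraph{The first-infall stream.}
Consider orbits with $r(S)=b>0$ and $r'(S)=0$. The set of $b$ for which $r>0$ on all of $[0,S]$ is open and contains all large $b$. On this set, $\partial_br$ obeys an oscillator equation with coefficient $\lambda(\omega^2+r\partial_\rho\omega^2)\le\lambda\omega^2$. Sturm comparison with $r$ gives $\partial_br>0$.

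At a finite endpoint of a component of the set, $r(0)=0$, because an interior zero of $r\ge0$ would be double and would force $r\equiv0$. Since $r(0)$ is positive and increasing on each component, there is only one component, and on it $r(0)$ runs from $0$ to $\infty$. Exactly one of these orbits therefore reaches the observer at $r_0$. By the implicit function theorem, its velocity $\bar v(\lambda)=r'(0)\ge0$ is an analytic zero of $h$.

\paragraph{The critical coupling.}
We define $\lambda_c$ as the infimum of the couplings $\lambda\ge0$ for which
\begin{equation}
\Sigma_\lambda=\{v_1:\ (v_1-\bar v)\,h<0\}
\end{equation}
is non-empty. These couplings form an open set. For small $\lambda$, $h$ is increasing, so $\lambda_c>0$.

Suppose that the orbit with $v_1=0$ has a turning point at some $0<\tau<S$. Then its angle satisfies $\vartheta(S)>3\pi/2$, whereas $\vartheta(S)<3\pi/2$ for large negative $v_1$. Some $v_1<0$ then has $h>0$, and $\lambda>\lambda_c$. This is the criterion quoted in sec.~\ref{sec:sum}.

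\paragraph{The singular part of the density.}
Fix $\lambda_0\in[0,\lambda_c]$. Conservation of angular momentum shows that $U=0$ requires $q=0$. Since $h$ is analytic and $h-v_1$ is bounded, there are finitely many zeros. At each of them, the same conservation law gives $r(S)\,u_\perp=r_0v_\perp$ to first order in the transverse velocity. Hence $\partial_qU=r_0^2/r(S)^2>0$, and $U$ has a local analytic inverse $q(v_1,U,\lambda)$.

We surround the zeros by small disjoint boxes $v_1\in I_j$, $0\le q\le\delta$. The velocities outside the boxes contribute an analytic term. Inside, we use $f_0(u)=\frac12-\frac12\tanh(u/2v_T)$ to write
\begin{equation}
\pi\int_0^\delta\diff q\,F(U)=\frac{\pi\delta}2-\frac\pi2\Big[\int_0^{U(v_1,\delta,\lambda)}-\int_0^{h^2}\Big]\diff U\,\frac{\partial q}{\partial U}\tanh\frac{\sqrt U}{2v_T}.
\end{equation}
The first integral is analytic, because its upper limit stays positive. With $U=t^2h^2$, the second contributes $|h|^3P_j$, where
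\begin{equation}
P_j=\pi\int_0^1\diff t\,t\,\frac{\tanh(th/2v_T)}h\,\frac{\partial q}{\partial U}(v_1,t^2h^2,\lambda)
\end{equation}
is analytic and positive. In a real neighbourhood of $\lambda_0$ that does not depend on the mass, we thus have
\begin{equation}
\N\eta=\text{analytic}+\sum_j\int_{I_j}\diff v_1\,|h|^3P_j .
\end{equation}

Now replace $|h|^3$ by $\sgn(v_1-\bar v)\,h^3$. The result is analytic in $\lambda$, because $\bar v(\lambda)$ is. The replacement changes nothing for $\lambda\le\lambda_c$. Hence $\eta$ is analytic on $[0,\lambda_c)$, and near $\lambda_c$ its continuation satisfies
\begin{equation}
\eta-\eta_{\rm PT}=\frac2\N\sum_j\int_{I_j\cap\Sigma_\lambda}\diff v_1\,|h|^3P_j .
\end{equation}
For $\lambda$ near $\lambda_c$, continuity places $\Sigma_\lambda$ inside the intervals $I_j$. The difference is therefore positive whenever $\Sigma_\lambda$ is non-empty. Since $v_TP_j$ has a positive limit, it scales as $v_T^{-4}$.

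\section{Model of the gravitational environment}

\subsection{Growing NFW halos}
\label{app:cusp}

Let $\psi=A\ln(1+\rho/R)/\rho$, where $A\ge0$ does not decrease and $R$ does not increase with cosmic time. Today, $R=R_s$ and $A=\phi_0R_s$. Each increment is a non-negative combination of $\ln(1+\rho/R)/\rho$ and $1/(R+\rho)$, both of which are decreasing and convex. We may therefore take $g_\tau(r)=|\partial_\rho\chi_\tau|$ at $\rho=(r-r_0)_+$. Summing the increments gives
\begin{equation}
g(0)=\frac{\phi_0}{2R_s},\qquad V^2=\phi_0\Big(2+\frac{r_0}{R_s}\Big),\qquad v_e^2=2\phi_0\frac{R_s}{r_0}\ln\Big(1+\frac{r_0}{R_s}\Big).
\end{equation}
From $\diff a/\diff s=a^3H$ and $\sqrt{\Omega_m}\le a^{3/2}H/H_0\le1$, we find $2.47\le H_0S\le4.41$. This gives the bound on $v_*$.

Results~1 and 2 and eq.~\eqref{eq:result3} remain valid with the cusp, provided $r_0>0$. To see this, smooth $\psi$ with a spherical kernel whose width tends to zero. The velocities $V$ and $v_*$ converge. So does $\eta$, by eq.~\eqref{eq:Dbound} and because orbits with non-zero angular momentum avoid the centre.

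Uniformly in the width, $|\nabla^k\psi|\le C\rho^{1-k}$ for $k=1,2,3$. The integrands of eq.~\eqref{eq:kernel} for $N\le2$ are thus bounded by $C(1+\sum_j|\vec v\tau_j-\vec c|^{-2})$. This is integrable against $f_0$ uniformly in $\tau_j$, so $\eta^{(1)}$ and $\eta^{(2)}$ converge. The two explicit bounds and the first of eqs.~\eqref{eq:eta12} therefore pass to the limit. The derivation of Result~2 then applies to almost every orbit as it stands.

\subsection{A halo with constant physical profile}
\label{app:enclosure}

Here $A=a\phi_0R_s$ and $R=R_s/a$. Define
\begin{equation}
\kappa(x)=\frac{\ln(1+x)}x+\frac1{1+x},\qquad\Lambda(x)=\int_0^x\kappa\le\frac12\ln^2x+\frac{\pi^2}6+\ln(1+x),
\end{equation}
where the inequality follows from the inversion formula of the dilogarithm. The function $\kappa$ decreases from $2$, and $x\kappa$ increases. Consequently,
\begin{equation}
0\le\partial_a\psi=a\phi_0\,\kappa(a\rho/R_s)\le\phi_0\,\kappa(\rho/R_s),\qquad2\psi+\rho\,\partial_\rho\psi=a\,\partial_a\psi\ge0 .
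\end{equation}
In particular $W\ge0$, so $u\ge w_e$ and $\eta\le\eta_{\rm fs}+\mathcal C(y_e)$.

For a lower bound, consider an interval on which $2E\ge w^2$ for some $w>0$. The virial identity gives
\begin{equation}
(\rho^2)''=4E+2(2\psi+\rho\,\partial_\rho\psi)\ge2w^2 .
\end{equation}
Hence $\rho\ge w|\tau-\tau_m|$, where $\tau_m$ minimizes $\rho$ on the interval. Note that $E$ increases with $\tau$ and that $|\diff a|\le H_0|\diff\tau|$.

\paragraph{Unbound neutrinos.}
For $v>v_e$ we can take $w=w_e$ on all of $[0,S]$. Then $r_0\ge w_e\tau_m$, and so $\rho\ge w_e\tau-r_0\ge w_e(1-a)/H_0-r_0$. We write the initial potential as $\int_0^{a_i}\diff a\,\partial_a\psi$, where the same inequality holds because $H_0S\ge1$. Integrating over $0<a<1$ gives, with $y=w_e/v_T$,
\begin{equation}
\frac W{v_T^2}\le\frac{Q(y)}y,\qquad Q(y)=\frac{2H_0R_s\phi_0}{v_T^3}\Big[\frac{2r_0}{R_s}+\Lambda\Big(\frac{yv_T}{H_0R_s}\Big)\Big].
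\end{equation}
The same bound holds for $W_0$, with $y=v/v_T$.

\paragraph{All neutrinos.}
Choose any $w_c>0$ and apply the virial estimate from the time at which $2E$ reaches $w_e^2+w_c^2$, if it does. The further gain in $2E$ is at most $2\phi_0\int_0^1\diff a\,\kappa(w_c|a-a_m|/H_0R_s)$, which is largest for $a_m=1/2$. Adding the initial potential gives $u^2\le w_e^2+u_c^2$, with
\begin{equation}
u_c^2=w_c^2+\frac{4H_0R_s\phi_0}{w_c}\Lambda\Big(\frac{w_c}{2H_0R_s}\Big)+2a_i^2\phi_0 .
\end{equation}
The choice $w_c=200\,\mathrm{km\,s^{-1}}$ shows that we may use $u_c=390\,\mathrm{km\,s^{-1}}$.

\paragraph{The density.}
We use $|f_0'|\le1/(4v_T)$ for $v<v_e$ and the convexity of $F$ for $v>v_e$. With $y_c=u_c/v_T$, this gives for every mass
\begin{equation}
0\le\eta_{\rm fs}+\mathcal C(y_e)-\eta\le\frac{y_e^3y_c}{18\zeta(3)}+\frac1{12\zeta(3)}\int_0^\infty\diff y\,(y+y_e)\,\sigma\min\Big(y_c^2,\frac Qy\Big),
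\label{eq:deficit}
\end{equation}
\begin{equation}
0\le\eta_{\rm fs}-\eta^{(1)}\le\frac1{12\zeta(3)}\int_0^\infty\diff y\,\sigma Q .
\end{equation}

At 50~meV we have $y_e\simeq0.612$, $y_c\simeq0.387$ and $Q(y_0)\le0.020$, where $y_0=2\ln2$ is the mean of the probability density $\sigma/2$. Since $Q$ is concave, $\int\sigma Q\le0.040$. Since $Q$ increases and $Q/y$ decreases, splitting the integral at $y_0$ gives
\begin{equation}
\int_0^\infty\diff y\,\sigma\min\Big(y_c^2,\frac Qy\Big)\le0.020\Big[1+\ln\frac{y_0y_c^2}{0.020}+\frac4{5y_0}\Big]\le0.079 .
\end{equation}
The right-hand side of eq.~\eqref{eq:deficit} is therefore below $0.0103$. Eq.~\eqref{eq:C} gives $0.0058\le\mathcal C(y_e)\le0.0065$, and $0.0720\le\eta_{\rm fs}\le0.0721$. We conclude that $0.0675\le\eta\le0.0786$ and $0.0692\le\eta^{(1)}\le0.0721$, which implies eq.~\eqref{eq:enclosure}.

\begin{thebibliography}{99}
\bibitem{Betts} S.~Betts et al., \textit{Development of a relic neutrino detection experiment at PTOLEMY}, arXiv:1307.4738.
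\bibitem{Singh} S.~Singh and C.-P.~Ma, \textit{Neutrino clustering in cold dark matter halos: Implications for ultra high energy cosmic rays}, arXiv:astro-ph/0208419.
\bibitem{RW} A.~Ringwald and Y.~Y.~Y.~Wong, \textit{Gravitational clustering of relic neutrinos and implications for their detection}, arXiv:hep-ph/0408241.
\bibitem{KFT} M.~Bartelmann et al., \textit{Cosmic structure formation with kinetic field theory}, arXiv:1905.01179.
\bibitem{HOZ} E.~B.~Holm, I.~M.~Oldengott and S.~Zentarra, \textit{Local clustering of relic neutrinos with kinetic field theory}, arXiv:2305.13379.
\bibitem{HZO} E.~B.~Holm, S.~Zentarra and I.~M.~Oldengott, \textit{Local clustering of relic neutrinos: Comparison of kinetic field theory and the Vlasov equation}, arXiv:2404.11295.
\bibitem{deSalas} P.~F.~de~Salas, S.~Gariazzo, J.~Lesgourgues and S.~Pastor, \textit{Calculation of the local density of relic neutrinos}, arXiv:1706.09850.
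\bibitem{Mertsch} P.~Mertsch et al., \textit{Neutrino clustering in the Milky Way and beyond}, arXiv:1910.13388.
\bibitem{Zimmer} F.~Zimmer, C.~A.~Correa and S.~Ando, \textit{Influence of local structure on relic neutrino abundances and anisotropies}, arXiv:2306.16444.
\bibitem{Worku} K.~Worku, N.~Sabti and M.~Kamionkowski, \textit{Rapid methods for modeling overdensities of massive neutrinos and other non-cold relics}, arXiv:2410.08267.
\bibitem{Elbers} W.~Elbers et al., \textit{Where shadows lie: reconstruction of anisotropies in the neutrino sky}, arXiv:2307.03191.
\bibitem{AHB} Y.~Ali-Ha\"imoud and S.~Bird, \textit{An efficient implementation of massive neutrinos in non-linear structure formation simulations}, arXiv:1209.0461.
\bibitem{Chen} J.~Z.~Chen, A.~Upadhye and Y.~Y.~Y.~Wong, \textit{One line to run them all: SuperEasy massive neutrino linear response in $N$-body simulations}, arXiv:2011.12504.
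\bibitem{UW} A.~Upadhye and Y.~Y.~Y.~Wong, \textit{Planting neutrino SE-EdS: A $<3\%$ accurate clustering approximation for neutrinos and other hot dark matter}, arXiv:2611.06399.
\bibitem{Fuhrer} F.~F\"uhrer and Y.~Y.~Y.~Wong, \textit{Higher-order massive neutrino perturbations in large-scale structure}, arXiv:1412.2764.
\bibitem{Viermann} C.~Viermann et al., \textit{Non-equilibrium statistical field theory for classical particles: Basic kinetic theory}, arXiv:1411.2809.
\bibitem{Daus} T.~Daus and E.~Kozlikin, \textit{Field theory approach to classical $N$-particle systems in and out of equilibrium}, arXiv:2406.03425.
\bibitem{Gurevich} A.~V.~Gurevich, \textit{Distribution of captured particles in a potential well in the absence of collisions}, Sov.\ Phys.\ JETP \textbf{26} (1968) 575.
\bibitem{TG} S.~Tremaine and J.~E.~Gunn, \textit{Dynamical role of light neutral leptons in cosmology}, Phys.\ Rev.\ Lett.\ \textbf{42} (1979) 407.
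\bibitem{LZ} M.~LoVerde and M.~Zaldarriaga, \textit{Neutrino clustering around spherical dark matter halos}, arXiv:1310.6459.
\bibitem{Valageas} P.~Valageas, \textit{Dynamics of gravitational clustering I. Building perturbative expansions}, arXiv:astro-ph/0107015.
\bibitem{Pietroni} M.~Pietroni, \textit{Structure formation beyond shell-crossing: nonperturbative expansions and late-time attractors}, arXiv:1804.09140.
\end{thebibliography}

\end{document}
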